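\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Theorem \ref{main}}

\title{Relative Ends, Almost Malnormal Subgroups and Trees of Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Kar and Niblo: a one-ended group $G$ with a one-ended subgroup $H$ satisfying $\tilde e(G,H)\geq 2$ splits over a subgroup of the almost malnormal closure $K$ of $H$, provided that $K\neq G$. The tree is built directly from the cosets of $K$. No group is assumed to be finitely generated, and the only result quoted in the proof is the Bass--Serre description of a group acting on a tree with one orbit of edges.
\end{abstract}

\maketitle

This article concerns the passage from relative ends to splittings in the presence of an almost malnormal subgroup. We say that $G$ \emph{splits} over $C$ if it is an HNN extension over $C$, or an amalgam $G_1*_CG_2$ with $G_1\neq C\neq G_2$.

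Stallings \cite{St} proved that a finitely generated group with more than one end splits over a finite subgroup, and Dicks and Dunwoody \cite{DD} determined what happens for arbitrary groups. For splittings over infinite subgroups one uses the invariant $\tilde e(G,H)$ of Kropholler and Roller \cite{KR}, which we recall in section \ref{ends}. The inequality $\tilde e(G,H)\geq 2$ does not by itself force a splitting. Kropholler \cite[Theorem 4.9]{K} showed that it does when $G$ and $H$ are finitely generated and one-ended and $H$ is malnormal. Mj, Scott and Swarup \cite{MSS} reproved this and allowed $H$ to be almost malnormal. Kar and Niblo \cite{KN} found that a condition on first $\ell^2$-Betti numbers will also serve.

\begin{theorem}[Kar--Niblo]\label{betti}
Suppose that $G$ is a countable one-ended group and that $H$ is a one-ended subgroup with $\tilde e(G,H)\geq 2$ and $\beta_1^{(2)}(H)<\beta_1^{(2)}(G)$. Then the almost malnormal closure of $H$ has a subgroup over which $G$ splits.
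\end{theorem}

\begin{definition}
A subgroup $K\leq G$ is \emph{almost malnormal} if $K\cap g^{-1}Kg$ is finite whenever $g\notin K$. This property passes to intersections, so each subgroup $H$ lies in a smallest almost malnormal subgroup of $G$, its \emph{almost malnormal closure}.
\end{definition}

Theorem \ref{betti} is a consequence of the main result of \cite{KN}, which holds for groups of any cardinality.

\begin{theorem}[Kar--Niblo]\label{main}
Suppose that $G$ is a one-ended group and that $H$ is a one-ended subgroup with $\tilde e(G,H)\geq 2$, whose almost malnormal closure $K$ is a proper subgroup of $G$. Then $K$ has a subgroup over which $G$ splits.
\end{theorem}

The proof in \cite{KN} first uses the theorem of Stallings, Dicks and Dunwoody to show that $K$ is one-ended. A cohomology computation then supplies a proper $K$-almost invariant set that is invariant under right multiplication by $K$. The splitting itself is obtained by quoting \cite[Theorem 5.3]{K}. The argument of \cite{MSS} is more geometric: it orders the translates of a set by almost inclusion and checks Dunwoody's criterion for a tree. It relies on finite generation both of $G$ and of the almost malnormal subgroup, and neither is assumed in Theorem \ref{main}.

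Our proof starts from the definitions and needs none of these results. We take an $H$-almost invariant set and move each left coset of $H$ outside $K$ to the side on which almost all of it already lies. The right stabiliser in $K$ of the new set is almost malnormal, so it is all of $K$. The translates of this set then tell us when one coset of $K$ separates two others, and this relation defines the tree.

Several ideas are borrowed. The plan of arranging right invariance and then intersecting translates is Kropholler's, and Step 3 below is a case of his lemma \cite[Lemma 4.17]{K}; compare the non-crossing lemma of \cite{MSS}. The use of the minimality of $K$ comes from \cite{KN}, where it is applied to a vertex stabiliser in a Stallings tree. The tree of stars in Step 4 is the standard tree of a discrete pretree \cite{B,SS}, which appears in \cite{MSS} with cross-connected components in place of cosets. The induction showing that it is connected resembles the one for projection complexes \cite{BBF}. The simplification lies in Steps 1 and 2, which replace the cohomology and Stallings' theorem, and in taking the cosets themselves as vertices, which removes any need to control how translates by elements of $K$ cross.

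Section \ref{ends} contains the definitions and two small lemmas. In section \ref{proofs} we prove Theorems \ref{betti} and \ref{main} and comment on the Kropholler conjecture. The separate result of \cite{KN} on Poincar\'e duality groups is not treated here.

\section{Relative Ends}\label{ends}

For subsets $A,B$ of a group $G$ we write $A+B$ for the symmetric difference and $A^*$ for $G\setminus A$.

\begin{definition}
Let $H\leq G$. A subset of $G$ is \emph{$H$-finite} if it lies in $HF$ for some finite set $F$. A subset $A$ is \emph{$H$-almost invariant} if $A+Ag$ is $H$-finite for all $g\in G$, and is \emph{proper} if moreover neither $A$ nor $A^*$ is $H$-finite. The invariant $\tilde e(G,H)$ is the dimension over $\mathbb F_2$ of the space of $H$-almost invariant sets modulo the $H$-finite ones.
\end{definition}

Thus $\tilde e(G,H)\geq 2$ exactly when a proper $H$-almost invariant set exists. Finite unions and right translates of $H$-finite sets are $H$-finite. When $H$ is trivial we speak simply of almost invariant sets. A group is \emph{one-ended} if it is infinite and each of its almost invariant subsets is finite or cofinite.

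\begin{lemma}\label{cosets}
Let $K$ be almost malnormal in $G$, let $aK\neq bK$, and let $F,F'\subseteq G$ be finite. Then $aKF\cap bKF'$ is finite. In particular, a left coset of $K$ other than $K$ has finite intersection with every $K$-finite set.
\end{lemma}

\begin{proof}
If $p,q\in aKf\cap bKf'$ then $pq^{-1}$ lies in the finite group $aKa^{-1}\cap bKb^{-1}$.
\end{proof}

\begin{lemma}\label{constant}
Let $\psi$ be a function from a one-ended group $H$ to any set. Suppose that, for each $h\in H$, we have $\psi(uh)=\psi(u)$ for all but finitely many $u\in H$. Then $\psi$ is constant outside a finite set.
\end{lemma}

\begin{proof}
The preimage of any set of values is almost invariant, hence finite or cofinite. So the image of $\psi$ cannot be divided into two infinite sets, and is therefore finite. Some fibre is then infinite, and so cofinite.
\end{proof}

\section{Proof of Theorems \ref{betti} and \ref{main}}\label{proofs}

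As in \cite{KN}, Theorem \ref{betti} reduces to Theorem \ref{main} by a result of Peterson and Thom \cite[Lemma 5.2 and Theorem 5.6]{PT}: if an infinite subgroup $H$ of a countable group $G$ lies in no proper almost malnormal subgroup (in their terms, $H$ is wq-normal), then $\beta_1^{(2)}(H)\geq\beta_1^{(2)}(G)$. It remains to prove the following.

\begin{mainthm}
Suppose that $G$ is a one-ended group and that $H$ is a one-ended subgroup with $\tilde e(G,H)\geq 2$, whose almost malnormal closure $K$ is a proper subgroup of $G$. Then $K$ has a subgroup over which $G$ splits.
\end{mainthm}

\begin{proof}
Fix a proper $H$-almost invariant set $A$.

\medskip
\noindent\textbf{Step 1.} \emph{There is a partition $G=B\sqcup K\sqcup B'$ in which $B$ and $B'$ are non-empty and $K$-almost invariant, and $BH=B$.}

Choose a set $R$ of representatives for the double cosets $KgH$ with $g\notin K$. Put $D=KR$, so that $DH=G\setminus K$, and define
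\[
\psi(u)=\{d\in D: du\in A\}\qquad (u\in H).
\]
Given $h\in H$, choose a finite set $F$ with $A+Ah^{-1}\subseteq KF$. If $\psi(uh)\neq\psi(u)$ then $du\in KF$ for some $d\in D$, and so $ru\in KF$ for some $r\in R$. There are finitely many possibilities for $r$, because $KF$ meets only finitely many double cosets. For each of them there are finitely many possibilities for $u$, by Lemma \ref{cosets}. Lemma \ref{constant} now gives a finite set $E\subseteq H$ outside which $\psi$ is constant. In other words, for every $d\in D$ the set $d(H\setminus E)$ lies wholly in $A$ or wholly in $A^*$.

Let $B$ be the union of the cosets $gH$, $g\notin K$, that lie in $A$ apart from finitely many elements, and define $B'$ likewise using $A^*$. Then $G=B\sqcup K\sqcup B'$, we have $BH=B$, and $A$ and $B$ agree on $D(H\setminus E)$.

Pick $h\in H\setminus E^{-1}E$. Suppose that $A$ and $B$ disagree at $g=du$, where $d\in D$ and $u\in H$. Then $u\in E$, so $uh\notin E$, and $A$ and $B$ agree at $gh$. Since $Bh=B$, exactly one of $g$ and $gh$ lies in $A$. Hence
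\begin{equation}\label{close}
(A+B)\setminus K\subseteq A+Ah^{-1}.
\end{equation}
So $A+B$ is $K$-finite, and it follows that $B$ and $B'$ are $K$-almost invariant.

If $B$ were empty, $A\setminus K$ would be $H$-finite by \eqref{close}. For any $g\notin K$ we have $(A\cap K)g\subseteq (A+Ag)\cup(A\setminus K)$, so $A\cap K$ would be $H$-finite too. This is impossible since $A$ is proper. The same argument applied to $A^*$ shows that $B'$ is non-empty.

\medskip
\noindent\textbf{Step 2.} \emph{$BK=B$, and hence $B'K=B'$.}

The subgroup $L=\{k\in K: Bk=B\}$ contains $H$, so by the minimality of $K$ it suffices to show that $L$ is almost malnormal in $G$. Suppose that $M=L\cap g^{-1}Lg$ is infinite. Then $g\in K$, so the $K$-finite set $B+Bg$ is disjoint from $K$. By Lemma \ref{cosets} it meets each left coset of $K$ in a finite set. But it is also a union of left cosets of the infinite subgroup $M\leq K$. It is therefore empty, and $g\in L$.

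\medskip
Let $X$ be the set of left cosets of $K$, regarded as subsets of $G$. For $x\in X$ and any $g\in x$, call $gB$ and $gB'$ a pair of \emph{opposite sides} of $x$. They partition $G\setminus x$, and by Step 2 each is a union of members of $X$. If $U$ is a side of $x$ and $s\in G$, then $U+Us\subseteq xF$ for some finite set $F$.

\medskip
\noindent\textbf{Step 3.} \emph{Let $U$ be a side of $x$ and $V$ a side of $y\neq x$. If $U$ misses $y$ and $V$ misses $x$, then $U\cap V$ is empty.}

For $f\in G$ the set $Vf$ misses $xf$, so $V\cap xf\subseteq (V+Vf)\cap xf$, which is finite by Lemma \ref{cosets}. Hence $V\cap(U+Us)$ is finite for every $s\in G$, and by symmetry so is $U\cap(V+Vs)$. With $W=U\cap V$, these two sets cover $W\setminus Ws$. As $s$ is arbitrary and $Ws\setminus W=(W\setminus Ws^{-1})s$, the set $W$ is almost invariant. It misses the infinite set $x$ and $G$ is one-ended, so $W$ is finite. Being a union of cosets of the infinite group $K$, it is empty.

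\medskip
\noindent\textbf{Step 4.} \emph{The tree.}

Say that $z\in X$ \emph{separates} $x,y\in X$ if $x$ and $y$ lie in opposite sides of $z$, and let $I(x,y)$ be the set of all such $z$. This set is finite. Indeed, if exactly one of $aK$ and $bK$ lies in $gB$, then $g^{-1}$ belongs to the $K$-finite set $Ba^{-1}+Bb^{-1}$, which leaves finitely many possibilities for $gK$. We claim that
\begin{equation}\label{interval}
z\in I(x,y)\quad\Longrightarrow\quad I(x,z)\subseteq I(x,y)\setminus\{z\}.
\end{equation}
Let $w\in I(x,z)$, so that $w\neq z$, and take opposite sides $U\supseteq x$ and $U'\supseteq z$ of $w$. Take opposite sides $V,V'$ of $z$, one containing $x$ and the other $y$, and name them so that $w\subseteq V'$. By Step 3, $U\cap V$ is empty. Since $x\subseteq U$, it must be $y$ that lies in $V$. Thus $y$ misses both $w$ and $U$, so $y\subseteq U'$ and $w\in I(x,y)$, as claimed.

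A \emph{star} is a maximal subset of $X$ no two of whose members are separated by any $z\in X$. Let $T$ be the bipartite graph whose vertices are the members of $X$ and the stars, each star being joined to its members.

Any $x,y\in X$ are joined by a path in $T$, by induction on $|I(x,y)|$. If $I(x,y)$ is empty they lie in a common star, by Zorn's lemma. Otherwise pick $z\in I(x,y)$; by \eqref{interval} and symmetry, both $I(x,z)$ and $I(z,y)$ are smaller than $I(x,y)$. So $T$ is connected.

Suppose that $x_1,S_1,\dots,x_n,S_n$ are the successive vertices of an embedded cycle in $T$, where $n\geq2$ and $x_i\in X$. Let $V,V'$ be opposite sides of some $z\in X$. For each $i$, the members of $S_i\setminus\{z\}$ lie all in $V$ or all in $V'$. Consecutive stars share one of the $x_i$, and at most one $x_i$ equals $z$, so the side is the same for every $i$. Thus nothing separates two members of $S_1\cup S_2$, contrary to the maximality of the distinct stars $S_1$ and $S_2$. So $T$ is a tree.

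Left multiplication preserves separation, so $G$ acts on $T$, without inversions. Since $B$ and $B'$ are non-empty, $K$ separates two members of $X$, and so $X$ is not a star. As $G$ is transitive on $X$, it fixes no star. Every $G$-invariant subtree therefore meets $X$, and so contains $X$.

Let $\epsilon$ be the first edge of the geodesic from the vertex $K$ to another member of $X$. Then $\epsilon$ lies in every invariant subtree. Collapse all the edges of $T$ outside the orbit of $\epsilon$. The resulting $G$-tree has one orbit of edges. It has no fixed vertex, since the preimage of one would be an invariant subtree omitting $\epsilon$. A group acting on a tree without inversions, with one orbit of edges and with no fixed vertex splits over an edge stabiliser \cite[Chapter I, \S\S4--5]{Se}. So $G$ splits over the stabiliser of $\epsilon$, which is a subgroup of $K$.
\end{proof}

\subsection{The Kropholler conjecture}
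In the form recorded in \cite{D}, the conjecture predicts that a proper $K$-almost invariant set $A$ with $AK=A$ gives a non-trivial action of $G$ on a tree, in which $K$ fixes a vertex whose incident edges have $K$-finite stabilisers. Dunwoody explains there why his two proposed proofs are incomplete, and nothing above depends on them. Steps 3 and 4 use neither $H$ nor the minimality of $K$. Applied to $B=A\setminus K$ and $B'=A^*\setminus K$, they prove the conjecture whenever $G$ is one-ended and $K$ is infinite and almost malnormal. This is the case for which \cite{KN} appeals to \cite[Theorem 5.3]{K}.

\end{document}
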